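# Sharp roughness bounds for generalized two-dimensional Kuramoto–Sivashinsky equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives rigorous results for the two-dimensional Kuramoto–Sivashinsky equation with an additional conserved nonlinearity of strength $\alpha>0$. Simulations have suggested that its saturated roughness stays finite as the system size $L$ grows, with a spectral exponent $\gamma<1$ fixed by $\alpha$. We prove that weak solutions exist for all times and that their time-averaged squared slope is at most $(1+\alpha)^2/(2\alpha^3)$, whatever the system size. For every $\alpha>0$ and every large $L$ we also construct an exact solution with roughness proportional to $L$. The largest saturated roughness is therefore of exact order $L$. Every intermediate order is attained, and the spectral exponents of ensembles of solutions are precisely the numbers $\gamma<3$.

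## I. Introduction

The Kuramoto–Sivashinsky equation (KSE) [1,2],
$$\partial_t h=-\nabla^2h-\nabla^4h+(\nabla h)^2, \tag{1}$$
is the standard example of a deterministic model in which small-scale chaos roughens a surface on large scales. Amorphous film growth and ion-beam erosion [3,4] lead to the generalized equation (GKSE)
$$\partial_t h=-\nabla^2h-\nabla^4h-\alpha\nabla^2(\nabla h)^2+(\nabla h)^2 . \tag{2}$$

What is known about the roughness of (2) in two dimensions comes from simulations. Juknevičius [5] fitted the surface spectrum at small wave numbers by $S(k)\propto k^{-\gamma}$. He found $\gamma=1$ at $\alpha=0$ and $\gamma<1$ for $0<\alpha\le1$, and concluded that the roughness has a finite limit as $L\to\infty$ when $\alpha>0$. Juknevičius, Ruseckas and Armaitis [6] extended the fits up to $\alpha=5$, where $\gamma\approx0.55$. For larger $\alpha$ they reported a lack of saturation and left the long-time behavior open. In one dimension, coarsening has been observed to stop at a finite cell size [4].

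The closest rigorous work concerns (2) without its last term. Stein and Winkler [7] in one dimension, and Winkler [8] in up to three, constructed global weak solutions. We borrow from them the exponential of the height as an a priori quantity, and the implicit time discretization. We know of no earlier size-independent bound for (2).

Here we determine the range of scaling laws that (2) admits. Section II bounds the slope and the roughness of all solutions. Section III constructs solutions that attain the roughness bound up to a constant factor. Section IV identifies the possible roughness laws and spectral exponents. We do not determine which law is selected by small random initial data.

Throughout, $h$ is $L$-periodic in $x$ and $y$, $\langle\cdot\rangle$ is the spatial average, and $\bar h=\langle h\rangle$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants independent of $L$.

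## II. Kinetics of the surface roughness

The roughness and its saturated value are
$$w(t)=\big\langle (h-\bar h)^2\big\rangle^{1/2},\qquad w_{\rm sat}=\limsup_{T\to\infty}\frac1T\int_0^Tw(t)\,dt .$$
Averaging (2) gives
$$\frac{d\bar h}{dt}=\big\langle(\nabla h)^2\big\rangle , \tag{3}$$
so a bound on the growth velocity is also a bound on the slope. In this section $\alpha>0$.

### A. Bound on the growth velocity

Put $H=\alpha h$, $p=|\nabla H|^2$ and $\kappa=1+1/\alpha$. Equation (2) becomes
$$\partial_tH=F(H):=-\nabla^2H-\nabla^4H-\nabla^2p+p/\alpha .$$
For any smooth periodic $H$, integration by parts gives
$$\langle e^HF(H)\rangle=\kappa\langle e^Hp\rangle-Q,\qquad Q:=\big\langle e^H(\nabla^2H+p)^2\big\rangle . \tag{4}$$

Let $D^2H$ be the Hessian and $E=\nabla H\cdot D^2H\,\nabla H$. The divergences of $e^Hp\nabla H$ and $e^H(\nabla^2H\,\nabla H-D^2H\,\nabla H)$ have zero mean, so
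$$\big\langle e^H(p^2+p\nabla^2H+2E)\big\rangle=0,\qquad \big\langle e^H\big(p\nabla^2H-E+(\nabla^2H)^2-|D^2H|^2\big)\big\rangle=0 .$$
Eliminating $(\nabla^2H)^2$ and $E$ from $Q$, we find
$$Q=\big\langle e^H\big(|D^2H|^2+\tfrac12p\nabla^2H+\tfrac12p^2\big)\big\rangle=\big\langle e^H|D^2H+\tfrac p4 I|^2\big\rangle+\tfrac38\langle e^Hp^2\rangle .$$
A $2\times2$ matrix satisfies $|M|^2\ge\frac12(\operatorname{tr}M)^2$. With $\psi=e^{H/2}$, this gives
$$Q\ge\tfrac12\big\langle e^H(\nabla^2H+\tfrac p2)^2\big\rangle+\tfrac38\langle e^Hp^2\rangle=2\big\langle(\nabla^2\psi)^2\big\rangle+\tfrac38\langle e^Hp^2\rangle . \tag{5}$$

Since $\langle e^H(\nabla^2H+p/2)\rangle=-\frac12\langle e^Hp\rangle$, the Cauchy–Schwarz inequality applied to both terms yields $Q\ge\frac12\langle e^Hp\rangle^2/\langle e^H\rangle$. We insert this into (4) and maximize over $\langle e^Hp\rangle$:
$$\langle e^HF(H)\rangle\le\tfrac12\kappa^2\langle e^H\rangle,\qquad \langle e^HF(H)\rangle\le\kappa^2\langle e^H\rangle-\tfrac12Q . \tag{6}$$
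Every smooth solution with initial surface $h_0$ therefore obeys
$$\langle e^{\alpha h(t)}\rangle\le e^{\kappa^2t/2}\langle e^{\alpha h_0}\rangle . \tag{7}$$

We call $h\in L^2_{\rm loc}([0,\infty);W^{1,2})$ an *admissible solution* if it satisfies (2) and its initial condition in the sense of distributions, and (7) holds for almost every $t$. All global smooth solutions are admissible.

**Theorem 1.** *Let $\alpha>0$ and $L>0$. Every bounded $h_0$ has an admissible solution. Every admissible solution satisfies, for all $T>0$,*
$$\frac1T\int_0^T\big\langle(\nabla h)^2\big\rangle dt\le V(\alpha)+\frac{\ln\langle e^{\alpha(h_0-\bar h_0)}\rangle}{\alpha T},\qquad V(\alpha)=\frac{(1+\alpha)^2}{2\alpha^3}. \tag{8}$$
*In particular,*
$$w_{\rm sat}\le\frac{L}{2\pi}\sqrt{V(\alpha)} . \tag{9}$$

To obtain (8), note that the time integral of (3) holds for distributional solutions at almost every time. Jensen's inequality and (7) give $\alpha\bar h(T)\le\frac12\kappa^2T+\ln\langle e^{\alpha h_0}\rangle$. This proves (8) for almost all $T$, hence for all $T$ by continuity. The Poincaré inequality $w^2\le(L/2\pi)^2\langle(\nabla h)^2\rangle$ then gives (9). It remains to prove existence.

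### B. Existence for all times

Constants in this subsection may depend on $\alpha$, $L$ and the data.

**One time step.** Fix $0<\tau\le1/(2\kappa^2)$ and a smooth $G$. For $\sigma\in[0,1]$ consider
$$H-\sigma G=\tau F(H). \tag{10}$$
Its solutions are the fixed points of
$$N_\sigma(H)=(1+\tau\nabla^2+\tau\nabla^4)^{-1}\big[\sigma G+\tau(\alpha^{-1}-\nabla^2)|\nabla H|^2\big].$$
This map sends bounded sets of $C^1$ to bounded sets of $W^{2,q}$ for every $q<\infty$, so it is compact on $C^1$. Its fixed points are smooth by elliptic regularity.

We bound the fixed points uniformly in $\sigma$. Multiply (10) by $e^H$, and use (6) and $e^H-e^{\sigma G}\le e^H(H-\sigma G)$:
$$(1-\tfrac12\tau\kappa^2)\langle e^H\rangle\le\langle e^{\sigma G}\rangle,\qquad (1-\tau\kappa^2)\langle e^H\rangle+\tfrac12\tau Q\le\langle e^{\sigma G}\rangle . \tag{11}$$
By (5), $\psi$ is bounded in $W^{2,2}\subset L^\infty$, so $H$ is bounded above. The average of (10) gives
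$$\sigma\langle G\rangle+\tau\langle p\rangle/\alpha=\langle H\rangle\le\ln\langle e^H\rangle, \tag{12}$$
so $H$ is bounded in $W^{1,2}$.

Let $K=(1-\alpha\nabla^2)^{-1}$. Since $F(H)=\alpha^{-1}(1-\alpha\nabla^2)(\nabla^2H+p)-\kappa\nabla^2H$, we have
$$\nabla^2H+p=\alpha KF(H)+\kappa(KH-H)=:\Theta . \tag{13}$$
Here $F(H)=(H-\sigma G)/\tau$, so $\Theta$ is bounded in $L^2$. Choose the periodic Green function $\Gamma\in L^2$ of $-\nabla^2$ to be nonnegative, by adding a constant. Then
$$H-\langle H\rangle=\Gamma*(p-\Theta)\ge-\|\Gamma\|_2\|\Theta\|_2 .$$
Thus $H$ and $\Theta$ are bounded in $L^\infty$. The equation $\nabla^2e^H=\Theta e^H$ now bounds $H$ in $C^1$.

For $\sigma=0$, multiply (10) by $e^H-1$. We use (4), (5), the identity $\langle e^Hp\rangle=-4\langle(\psi-1)\nabla^2\psi\rangle$ and the inequality $H(e^H-1)\ge4(\psi-1)^2$. They give
$$4\langle(\psi-1)^2\rangle\le\tau\big(\kappa\langle e^Hp\rangle-Q\big)\le2\tau\kappa^2\langle(\psi-1)^2\rangle,$$
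and hence $H=0$.

If $H=sN_0(H)$ with $0<s\le1$, then $sH$ is a fixed point of the quadratic map $N_0$, so again $H=0$. The Leray–Schauder degree of $\mathrm{id}-N_\sigma$ on a large ball is therefore 1. In particular, (10) has a smooth solution for $\sigma=1$.

**The limit $\tau\to0$.** Start from $\alpha h_0$ mollified at scale $\tau$, and iterate (10) with $\sigma=1$. Let $H_\tau(t)$ be the resulting step function of time. On any interval $[0,T]$, (11) and (12) bound
$$\sup_t\langle e^{H_\tau}\rangle,\qquad \sup_t|\langle H_\tau\rangle|,\qquad \int_0^TQ\,dt,\qquad\int_0^T\langle p\rangle\,dt \tag{14}$$
independently of $\tau$.

These bounds do not prevent the slope from concentrating in deep valleys. To exclude this, multiply (13) by $H$. Since $0\le K\le1$ and $\kappa\alpha=1+\alpha$,
$$\frac{\alpha}{2\tau}\big(\langle HKH\rangle-\langle GKG\rangle\big)\le\langle Hp\rangle+\alpha\langle p\rangle .$$
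Sum over the steps and use $|H|\le2e^H-H$. Together with (5) and (14), this bounds $\int_0^T\langle|H_\tau|p\rangle\,dt$. The family $p=|\nabla H_\tau|^2$ is then uniformly integrable, because for every space-time set $B$ and every $n>0$,
$$\int_Bp\le\frac1n\int|H_\tau|p+e^{n/2}|B|^{1/2}\Big(\int e^{H_\tau}p^2\Big)^{1/2}. \tag{15}$$

By (10) and (14), each Fourier coefficient of $H_\tau$ is bounded and has uniformly bounded variation in time. Helly's theorem and the bound in $L^2_tW^{1,2}$ give a subsequence converging to some $H$ in $L^2$ and almost everywhere, for every $T$.

The functions $\psi_\tau=e^{H_\tau/2}$ are bounded in $L^\infty_tL^2\cap L^2_tW^{2,2}$, hence in space-time $L^4$. They therefore converge in $L^2$, and by interpolation in $L^2_tW^{1,2}$. Along a further subsequence, $\nabla H_\tau=2\nabla\psi_\tau/\psi_\tau$ converges almost everywhere. By (15) and Vitali's theorem it converges in $L^2$.

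We can now pass to the limit in every term of the weak form of (10). Fatou's lemma and the first inequality in (11) give (7). This completes the proof of Theorem 1.

### C. Large values of $\alpha$

For large $\alpha$ we have $V(\alpha)\approx1/(2\alpha)$. We show that this order cannot be improved. Let $\alpha\ge576$ and $L\ge\sqrt\alpha$. Choose $a\in[\sqrt\alpha/4,\sqrt\alpha/2]$ such that $L/2a$ is an integer.

By (13), an odd $2a$-periodic function $\varphi=-\partial_xH$ gives a steadily growing surface if
$$-\varphi''+2\varphi\varphi'=\kappa(\varphi-K\varphi),\qquad\varphi(0)=\varphi(a)=0 . \tag{16}$$
On $(0,a)$, $K$ is the Dirichlet inverse of $1-\alpha\partial_x^2$ and preserves positivity.

Take $\varphi_+=\kappa x/2$ and $\varphi_-=(a/20)\sin(\pi x/a)\le\varphi_+$. Using $\sin\pi s\ge\pi s(1-s)$ on $[0,1]$, we get
$$\kappa K\varphi_+\le\frac{\kappa^2x(a^2-x^2)}{12\alpha}\le0.27\,\varphi_- .$$
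Since $a\ge6$, it follows that
$$-\varphi_+''+2\varphi_+\varphi_+'=\kappa\varphi_+,\qquad -\varphi_-''+2\varphi_-\varphi_-'\le\Big(\frac{\pi^2}{36}+\frac\pi{10}\Big)\varphi_-\le\kappa(\varphi_--K\varphi_+). \tag{17}$$

Let $\tilde\varphi$ denote $\varphi$ truncated to $[\varphi_-,\varphi_+]$. The Dirichlet problem
$$-\varphi''+2\tilde\varphi\varphi'+\varphi=(\kappa+1)\tilde\varphi-\kappa K\tilde\varphi$$
has a solution by Schauder's theorem, because its coefficients and right side are bounded. By (17), $\varphi-\varphi_+$ cannot have a positive maximum and $\varphi-\varphi_-$ cannot have a negative minimum. Hence $\varphi=\tilde\varphi$ solves (16), and the corresponding surface has
$$\big\langle(\nabla h)^2\big\rangle\ge\frac{a^2}{800\alpha^2}\ge\frac1{12800\,\alpha}.$$

## III. Faceted surfaces

We now construct surfaces that attain (9) up to a constant factor. The construction works for all $\alpha>-1$, and we put $b=1+\alpha$.

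**Theorem 2.** *Let $\alpha>-1$. There are constants $0<c_1<c_2$, $C$ and $L_0$, depending only on $\alpha$, with the following property. For every $L\ge L_0$ there are $c\in[c_1,c_2]$ and a smooth even $L$-periodic function $f$ such that*
$$\big|f(x)+c|x|\big|\le C\quad(|x|\le L/2),\qquad\int_0^L|f''|\,dx\le C, \tag{18}$$
*and $h=2c^2t+f(x)+f(y)$ solves (2). This pyramid has the constant roughness*
$$w=\frac{cL}{\sqrt{24}}+O(1). \tag{19}$$

Substitution shows that $h$ solves (2) whenever $u=f'$ satisfies
$$u'''+\alpha(u^2)''+u'=u^2-c^2 . \tag{20}$$
For $\alpha=0$ this is Michelson's equation [9], which has an explicit front [2]. Lamb, Teixeira and Webster [10] found heteroclinic cycles in generic reversible unfoldings of the singularity at $c=0$; see also [11]. The accumulation of symmetric periodic orbits on a connecting orbit goes back to Devaney [12].

We follow the same geometric picture. However, genericity involves separatrix splittings beyond all orders in $c$, and would need a separate check for each $\alpha$. The argument below works whether or not the splitting vanishes.

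### A. Steady profiles with small slope

Define a real variable $\eta$ and a complex variable $\zeta$ by
$$c\eta=u''+\alpha(u^2)'+u,\qquad c\zeta=(u-c\eta)+i\big[u'+\alpha(u^2-c^2)\big].$$
With $U=u/c=\eta+\operatorname{Re}\zeta$, equation (20) is equivalent to
$$\zeta'=-i\zeta-cb(U^2-1),\qquad\eta'=c(U^2-1).$$
This system is reversible under $(\zeta,\eta)\mapsto(-\bar\zeta,-\eta)$, where the bar now denotes complex conjugation. Its equilibria $E_\pm=(0,\pm1)$ describe facets of slope $\pm c$.

The substitution
$$z=\zeta-icb\Big(\eta^2-1+\frac{\eta\bar\zeta}2+\frac{|\zeta|^2}2-\frac{\zeta^2}4+\frac{\bar\zeta^2}{12}\Big),\qquad Y=\eta+c\Big(2\eta\operatorname{Im}\zeta+\frac14\operatorname{Im}\zeta^2\Big)$$
commutes with the reversal and fixes $E_\pm$. For $0<c\le c_0$, with $c_0$ small, it is a diffeomorphism onto a region containing $\{|z|\le\sqrt{6+6b}+1,\ |Y|\le2\}$. In terms of $s=cx$, it gives
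$$\dot z=-\frac icz-bYz+cR_1,\qquad\dot Y=Y^2+\frac{|z|^2}2-1+cR_2 . \tag{21}$$
The functions $R_j$ are smooth in $(z,Y,c)$ up to $c=0$ and vanish at $E_\pm$. In the rest of this section, $c_0$ is decreased as needed and constants depend only on $b$ unless stated otherwise.

We first construct a reference orbit that starts on $Y=0$ and tends to $E_-$. Write $Y=-\tanh s+\xi$ and solve
$$z(s)=-\int_s^\infty e^{i(\sigma-s)/c}\Big(\frac{\cosh s}{\cosh\sigma}\Big)^b(cR_1-b\xi z)\,d\sigma,$$
$$\xi(s)=\int_0^s\Big(\frac{\cosh\sigma}{\cosh s}\Big)^2\Big(\xi^2+\frac{|z|^2}2+cR_2\Big)d\sigma .$$
The kernels are bounded by $2^be^{-b(\sigma-s)}$ and $4e^{-2(s-\sigma)}$, and $|R_j|\le C(|z|+|\xi|+e^{-2s})$. The right sides thus define a contraction on a ball of radius $Cc$ in the norm $\sup_s e^s(|z|+|\xi|)$. Its fixed point $(z_*,Y_*)$ depends continuously on $c>0$ and satisfies
$$|z_*(s)|+|Y_*(s)+\tanh s|\le Cce^{-s}. \tag{22}$$
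We denote its starting point by $(g(c),0)$.

### B. A single facet

Consider the orbit starting at $(z_0,0)$, where $0<\rho:=|z_0-g|\le\delta:=e^{-2b}/8$. Put $\tilde z=z-z_*$ and $\tilde Y=Y-Y_*$. As long as the orbit stays in the above region with $Y\le0$, (21) and (22) give
$$\dot{\tilde z}=-\Big(\frac ic+bY\Big)\tilde z+O(c)\big(|\tilde z|+|\tilde Y|\big),\qquad \dot{\tilde Y}=(Y+Y_*)\tilde Y+O(|\tilde z|)+O(c)|\tilde Y| .$$
The ratio $m=|\tilde Y|/|\tilde z|$ starts at zero and obeys
$$\dot m\le-m\tanh s+C_1+Cc(1+m)^2 .$$
As long as the last term is at most 1, this gives $m\le(C_1+1)\tanh s$. For small $c$ that condition persists, so
$$|\tilde Y|\le C|\tilde z|,\qquad\dot{\tilde z}/\tilde z=-i/c-bY+O(c). \tag{23}$$

**Passage near $E_-$.** Let $s_1$ be the first time at which $|\tilde z|=1/4$. Before that time, $\dot Y\le-1/2$ when $|Y|\le1/2$, and $\dot Y>0$ when $Y=-3/2$. Hence $-3/2\le Y<0$ for $s>0$, and $Y\le-1/2$ for $s\ge1$. By (23), $|\tilde z|$ grows at a rate at most $2b$, and at a rate at least $b/4$ once $s\ge1$. Therefore $s_1$ is finite, and
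$$s_1\ge\frac1{2b}\ln\frac1{4\rho}>1,\qquad|\tilde z(s)|\le\tfrac14e^{-b(s_1-s)/4}\quad(1\le s\le s_1). \tag{24}$$

**Return to $Y=0$.** At time $s_1$, the pair $(r,Y)$ with $r=|z|$ lies in $[\frac15,\frac13]\times[-\frac32,-\frac12]$. Up to errors $O(c)$ it then follows the planar system
$$\dot r=-bYr,\qquad\dot Y=Y^2+r^2/2-1 .$$
For this system, $W=1-Y^2-r^2/(2+2b)$ obeys $\dot W=2YW$, and $r^{2/b}W$ is conserved. While $Y<0$, $r$ increases and $|W|\le2$, so $r^2\le6+6b$.

If $Y$ stayed negative forever, $r$ would converge and the orbit would tend to the equilibrium $(\sqrt2,0)$. This is impossible, because that point is the unique maximum of the conserved quantity. The planar orbit thus reaches $Y=0$. There $\dot Y\ge0$, and equality would make the point an equilibrium. So the crossing is transversal and has $r>\sqrt2$.

By compactness and Gronwall's inequality, the true orbit also returns transversally to $Y=0$. It does so within a bounded time after $s_1$, at a point with $|z|>1$.

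Let $\Pi(z_0,c)$ be the value of $z$ at the return, and let $X(z_0,c)$ be the length travelled in $x$. Both are continuous. Integrating the imaginary part of (23), and using $z_*=O(c)$ at the endpoint, we obtain a continuous real function $\Phi(z_0,c)=X+O(c^2X)+O(c)$ with
$$\frac{\Pi}{|\Pi|}=e^{-i\Phi}\,\frac{z_0-g}{\rho},\qquad \Phi\ge\frac X2,\qquad X\ge\frac1{2bc}\ln\frac1{4\rho}. \tag{25}$$
Moreover, $|u+c|+|u'|\le Cc(|z|+|Y+1|)$. By (22)–(24),
$$\int_0^X\big(|u+c|+|u'|\big)\,dx\le C, \tag{26}$$
however large $X$ is.

**Rotation rate.** The eigenvalues at $E_-$ solve $\lambda^3-2\alpha c\lambda^2+\lambda+2c=0$. Write them as $-\nu$ and $\mu\pm i\omega$, where $\nu\sim2c$, $\mu\sim bc$ and $\omega\to1$ as $c\to0$. We claim that, for fixed $c$,
$$\Phi/X\to\omega(c)\qquad\text{as }\rho\to0. \tag{27}$$

Fix $\varepsilon>0$. By (22)–(24), both orbits are within $\varepsilon$ of $E_-$ except on intervals whose total length is bounded independently of $\rho$. Those intervals contribute a bounded amount to $\Phi$. On the remaining interval, the difference $(\tilde z,\tilde Y)$ obeys the linearized equation at $E_-$, up to a relative error $O(\varepsilon)$.

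Project the difference onto the $z$-plane along the real eigenvector, which has the form $(O(c),1)$. By (23), the result differs from $\tilde z$ by at most $|\tilde z|/2$. In suitable linear coordinates it rotates at the rate $\omega+O(\varepsilon)$. A linear change of coordinates alters the magnitude of the total angle by a bounded amount. This proves (27).

The function $\omega$ is not constant on $(0,c_0)$. Indeed,
$$2\mu-\nu=2\alpha c,\qquad\mu^2+\omega^2-2\mu\nu=1,\qquad\nu(\mu^2+\omega^2)=2c .$$
If $\omega\equiv1$, these force $\mu=2\nu$ and $\alpha(1+4\nu^2)=3$ for all small $c$. This contradicts $\nu\sim2c$.

### C. Joining the facets

The reversal fixes the line $\Lambda=\{\operatorname{Re}z=0,\ Y=0\}$. If an orbit meets $\Lambda$ at $x=0$ and $x=L/2$, then $u$ is odd and $L$-periodic.

We find such an orbit with the Poincaré–Miranda theorem. It states that $n$ continuous functions on a box in $\mathbb R^n$ have a common zero if the $j$th function takes opposite signs on the two faces normal to the $j$th axis. There are two cases.

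**Case 1: $\operatorname{Re}g$ is not identically zero on $(0,c_0)$.** Take a connected component of $\{c:\operatorname{Re}g(c)\ne0\}$. On it, $-\bar g-g=-2\operatorname{Re}g$ is real and has a fixed sign. Its modulus is less than $\delta/2$ if $c_0$ is small.

At the left end of the component, either $c\to0$ or $\operatorname{Re}g\to0$. In both cases, (25) gives $\Phi(-\bar g(c),c)\to\infty$. The component therefore contains points $c_1<c_2$ at which $\operatorname{Re}\Pi(-\bar g(c),c)$ has opposite signs.

Let $z_0=g(c)+\rho e^{i\theta}$ with $c\in[c_1,c_2]$. Choose $\rho_0$ so small that, for $\rho\le\rho_0$ and all $\theta$:

- the point $-\bar z_0$ lies in the domain of $\Pi$;
- the length $X(-\bar z_0,c)$ is uniformly bounded;
- $\operatorname{Re}\Pi(-\bar z_0,c)$ keeps its opposite signs at $c_1$ and $c_2$.

Consider the three functions
$$\operatorname{Re}\Pi(-\bar z_0,c),\qquad X(z_0,c)+X(-\bar z_0,c)-\frac L2,\qquad\theta-\Phi(z_0,c)-\frac\pi2$$
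on the box $[c_1,c_2]\times[\rho_L,\rho_0]\times[-\theta_L,\theta_L]$. The first changes sign between the $c$-faces. The second is negative at $\rho=\rho_0$ for every large $L$, and by (25) it is positive at $\rho=\rho_L$ if $\rho_L$ is small enough. The third changes sign between the $\theta$-faces if $\theta_L$ is large, because $\Phi$ is bounded for $\rho_L\le\rho\le\rho_0$.

At a common zero, the forward orbit of $(z_0,0)$ reaches $\Lambda$ after the length $X(z_0,c)$. The backward orbit is the reversed forward orbit of $(-\bar z_0,0)$, so it reaches $\Lambda$ after the length $X(-\bar z_0,c)$. The two lengths add up to $L/2$.

**Case 2: $\operatorname{Re}g\equiv0$.** Take $z_0=g(c)+i\rho$, so that $(z_0,0)\in\Lambda$. Choose $c_1<c_2$ with $\omega(c_1)\ne\omega(c_2)$. By (27), there is $\rho_0$ such that, at both $c_j$ and for $\rho\le\rho_0$,
$$|\Phi/X-\omega(c_j)|<\tfrac13|\omega(c_2)-\omega(c_1)| .$$
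For every large $L$, some integer $n$ puts $2\pi n/L$ in the middle third of the interval between $\omega(c_1)$ and $\omega(c_2)$. For small $\rho_L$, the functions
$$\Phi/X-2\pi n/L,\qquad X-L/2$$
then have the required signs on $[c_1,c_2]\times[\rho_L,\rho_0]$. At their common zero, $X=L/2$ and $\Phi=n\pi$. By (25), the orbit returns to $\Lambda$.

In either case, a half-period consists of a facet obeying (26) and at most one further piece of bounded length. Hence $\int_0^{L/2}(|u+c|+|u'|)\,dx\le C$, and $f(x)=\int_0^xu$ satisfies (18). The triangular wave $-c|x|$ has variance $c^2L^2/48$. The variances of $f(x)$ and $f(y)$ add, which gives (19) and proves Theorem 2.

## IV. Power-law surface spectra and scaling of roughness

From now on $\alpha>0$. Let $h^{(\ell)}$ be the pyramid of period $\ell$, and let $\hat f_m$ be the Fourier coefficient of its profile at wave number $2\pi m/\ell$. By (18), $\hat f_1=c\ell/\pi^2+O(1)$, and two integrations by parts bound the other coefficients. We can therefore fix $L_1\ge\max(L_0,1)$ such that, for $\ell\ge L_1$,
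$$w\asymp\ell,\qquad|\hat f_1|\asymp\ell,\qquad|\hat f_m|\le C\ell/m^2\quad(m\ne0). \tag{28}$$

### A. Scaling of the surface roughness

Let $\mathcal W(L)$ be any function with $1\le\mathcal W(L)\le L$. For $L\ge L_1$ put $n=\max\{1,\lfloor L/(L_1\mathcal W)\rfloor\}$. Then $\ell=L/n$ satisfies $\ell\ge L_1$ and $\ell\asymp\mathcal W(L)$. Thus $h^{(\ell)}$ is an $L$-periodic solution with $w_{\rm sat}\asymp\mathcal W(L)$. In particular, bounded roughness, $w^2\asymp\ln L$, and $w\asymp L^\chi$ for every $0<\chi\le1$ all occur at the same $\alpha$.

### B. Surface spectra

By an *ensemble* we mean a finite family of admissible solutions with probability weights. Let $\Sigma(k)$ be the sum of the squared Fourier amplitudes $|\hat h_{\mathbf q}|^2$ over $k\le|\mathbf q|<2k$, averaged over the ensemble and over long times. If that time average does not converge, the conditions below refer to all its limit points. In the notation of [5], $\Sigma(k)=\frac1{2\pi}\int_k^{2k}S(k')\,dk'$.

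A family of ensembles, one for each large $L$, has *spectral exponent* $\gamma$ if
$$\Sigma(k)\asymp k^{1-\gamma}\qquad\text{for }2\pi/L\le k\le k_{\rm s}, \tag{29}$$
with $k_{\rm s}$ and the implied constants independent of $k$ and $L$.

Put $k_j=2^j\cdot2\pi/L$. Parseval's identity and (8) give
$$\sum_jk_j^2\,\Sigma(k_j)\le V(\alpha).$$
Under (29), the sum $\sum_{k_j\le k_{\rm s}}k_j^{3-\gamma}$ must stay bounded as $L\to\infty$. This forces $\gamma<3$.

Conversely, let $\gamma<3$. Take the pyramids with periods $\ell_j=2^{-j}L\ge L_1$, and give them weights proportional to $\ell_j^{\gamma-3}$. The normalizing sum is of order one. Let $k_{\rm s}=\pi/L_1$.

Each shell $[k,2k)$ with $2\pi/L\le k\le k_{\rm s}$ contains one fundamental wave number $2\pi/\ell_j$. By (28), it contributes an amount of order $\ell_j^{\gamma-3}\ell_j^2\asymp k^{1-\gamma}$. Only periods $\ell_j>\pi/k$ contribute to the shell at all, so
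$$\Sigma(k)\le C\sum_{\ell_j>\pi/k}\ell_j^{\gamma-3}\sum_{m\ge k\ell_j/2\pi}\frac{\ell_j^2}{m^4}\le Ck^{-3}\sum_{\ell_j>\pi/k}\ell_j^{\gamma-4}\le Ck^{1-\gamma}.$$
Hence (29) holds. Combining this section with (9) and (19) gives the main result.

**Theorem 3.** *Let $\alpha>0$. There is $a(\alpha)>0$ such that, for all sufficiently large $L$,*
$$a(\alpha)\,L\le\sup w_{\rm sat}\le\frac{1+\alpha}{2\pi\sqrt{2\alpha^3}}\,L,$$
*where the supremum is over all admissible solutions. Every order of roughness between $1$ and $L$ is attained by smooth solutions. A family of ensembles with spectral exponent $\gamma$ exists if and only if $\gamma<3$.*

## V. Summary and discussion

For every $\alpha>0$, the two-dimensional GKSE has global admissible solutions. Their long-time growth velocity and mean squared slope are at most $V(\alpha)$, independently of the system size and of the initial surface. This bound covers chaotic states as well as steady ones, and it has the optimal order $1/\alpha$ for large $\alpha$.

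The bound also constrains the large-$\alpha$ regime left open in [6]. The time-averaged roughness is finite for every $\alpha>0$. Moreover, the conserved equation coarsens through paraboloidal caps $h\approx-r^2/(4\alpha)$, and a pattern of such caps with diameter $\ell$ has a mean squared slope of order $\ell^2/\alpha^2$. By (8), it cannot persist with $\ell\gg\sqrt\alpha$.

The roughness bound $w_{\rm sat}\le CL$ has the optimal exponent for every $\alpha>0$. The finite limiting roughness and the exponents $\gamma(\alpha)<1$ proposed in [5,6] therefore do not hold for all solutions of (2). At any fixed $\alpha>0$, the saturated roughness depends on the initial surface even in its order of magnitude.

These results do not contradict the simulations, which start from small random data. The pyramids are special solutions. We expect them to be unstable, since a flat facet is linearly unstable. The ensembles of Section IV are mixtures of steady states and are not ergodic. The exponent of the chaotic state remains undetermined, and we have not proved uniqueness or smoothness of admissible solutions. The constant $V(\alpha)$ diverges as $\alpha\to0$, so of our results only Theorem 2 applies to the KSE itself.

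## References

[1] G. I. Sivashinsky, Acta Astronautica **4**, 1177 (1977).

[2] Y. Kuramoto and T. Tsuzuki, Prog. Theor. Phys. **55**, 356 (1976).

[3] M. Raible, S. J. Linz and P. Hänggi, Phys. Rev. E **64**, 031506 (2001).

[4] J. Muñoz-García, R. Cuerno and M. Castro, *Short-range stationary patterns and long-range disorder in an evolution equation for one-dimensional interfaces*, Phys. Rev. E **74**, 050103(R) (2006).

[5] V. Juknevičius, *Scaling properties of generalized two-dimensional Kuramoto-Sivashinsky equations*, arXiv:1505.02254.

[6] V. Juknevičius, J. Ruseckas and J. Armaitis, *Large scale spatio-temporal behaviour in surface growth*, arXiv:1609.09316.

[7] O. Stein and M. Winkler, *Amorphous molecular beam epitaxy: global solutions and absorbing sets*, Eur. J. Appl. Math. **16**, 767 (2005).

[8] M. Winkler, *Global solutions in higher dimensions to a fourth order parabolic equation modeling epitaxial thin film growth*, Z. Angew. Math. Phys. **62**, 575 (2011).

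[9] D. Michelson, *Steady solutions of the Kuramoto–Sivashinsky equation*, Physica D **19**, 89 (1986).

[10] J. S. W. Lamb, M.-A. Teixeira and K. N. Webster, *Heteroclinic bifurcations near Hopf-zero bifurcation in reversible vector fields in $\mathbb R^3$*, J. Differential Equations **219**, 78 (2005).

[11] F. Dumortier, S. Ibáñez and H. Kokubu, *Cocoon bifurcation in three-dimensional reversible vector fields*, Nonlinearity **19**, 305 (2006).

[12] R. L. Devaney, *Blue sky catastrophes in reversible and Hamiltonian systems*, Indiana Univ. Math. J. **26**, 247 (1977).
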